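\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Qt}{\tilde Q}
\newcommand{\Pt}{\tilde P}
\newcommand{\Xt}{\tilde X}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Moyal minitwistor spaces and the general local solution of the KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
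It is proved that solutions of the Kadomtsev--Petviashvili (KP) equation, taken as power series in the dispersion parameter $\hbar$, are in bijection with framed Moyal deformations of the minitwistor spaces of the dispersionless equation. This confirms a conjecture of Dunajski, Mason and Tod. Solutions with $\hbar=1$ correspond to scale-invariant deformations of flat minitwistor space.

A convergent construction at $\hbar=1$ is then given. Every local holomorphic solution is obtained by adding a Moyal-algebra-valued $(0,1)$-current to the $\bar\partial$-operator of flat minitwistor space. After a scaling, the current is supported on a discrete set of fibres which does not depend on the solution.

It follows that the nonlocal $\bar\partial$-dressing method is locally complete, and that every local holomorphic solution of the KP equation is a convergent infinite-soliton solution.
\end{abstract}

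\section{The KP equation and the Moyal product}

The purpose of this paper is to give a twistor construction of the general local solution of the KP equation
\begin{equation}\label{KP}
\Big(u_t-uu_x-\frac{\hbar^2}{12}u_{xxx}\Big)_x=u_{yy}.
\end{equation}
The dispersionless (dKP) case $\hbar=0$ was settled by Dunajski, Mason and Tod \cite{DMT}. They showed that its solutions correspond, up to changes of coordinates, to complex surfaces $Z$ which contain a rational curve with normal bundle $\cO(2)$ and carry a section $l$ of $\kappa^{-1/4}$, where $\kappa$ is the canonical bundle. The section $l^4$ is a Poisson bivector. In \cite[\S7]{DMT} they conjectured that Moyal deformations of $Z$ correspond to solutions of the full equation, and Strachan had made a similar suggestion \cite{S95}. The question goes back to Ward's proposal \cite{W85} that integrable equations should be accessible to twistor methods, for which KP has been the standard difficulty \cite{M95,MW96}.

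In section 2 we define Moyal minitwistor spaces without reference to space-time, and state the conjecture as Theorem \ref{main1}. Its two directions are proved in sections 3 and 4. In section 5 we put $\hbar=1$. We show there that a deformed minitwistor space is still a complete invariant of a solution, and we prove Theorem \ref{main2}, which constructs all local holomorphic solutions from freely specifiable, convergent twistor data. No decay, periodicity or smallness of the solution is assumed. Section 6 lists some questions which remain. A substitution lemma is proved in the Appendix.

The closest earlier results are the following. Strachan \cite{S95} wrote the KP Lax equations in terms of the Moyal bracket. Takasaki and Takebe \cite{TT95,TT09} formulated a Riemann--Hilbert problem for the Lax and Orlov--Schulman operators of the $\hbar$-dependent hierarchy, and solved it recursively in $\hbar$ in formal Laurent series. Our normalisation (\ref{norm}) and the order-by-order strategy of section 3 are modelled on theirs. What we add is the intrinsic geometry behind the data, holomorphy on a fixed neighbourhood at all orders, and a criterion for two sets of data to give the same solution. Bittleston, Heuveline, Raghavendran and Skinner \cite{BHRS} derived the KP action from a non-commutative Chern--Simons theory on the flat correspondence space. The $\bar\partial$-problem of section 5 is that of Zakharov and Manakov \cite{ZM85}. It is a standard source of solutions, but we know of no previous proof that it yields all local holomorphic ones.

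We now fix notation. Let $W\subset\C^3$ be a polydisc about the origin with coordinates $(x,y,t)$. A \emph{formal solution} of (\ref{KP}) is a solution $u=\sum\hbar^nu_n$ with all $u_n$ holomorphic on one such $W$. Put $F=W\times\CP^1$, let $\lambda$ be the affine coordinate on $\CP^1$, and write $\mu=1/\lambda$ and $F_\infty=\{\mu=0\}$. The surfaces in $F$ on which $y$ and $t$ are constant will be called \emph{slices}. The Moyal product and bracket are
\[
f\star g=f\exp\Big(\frac\hbar2\big(\overleftarrow{\p_\lambda}\overrightarrow{\p_x}-\overleftarrow{\p_x}\overrightarrow{\p_\lambda}\big)\Big)g,\qquad
\{f,g\}_\star=\frac{f\star g-g\star f}{\hbar}=f_\lambda g_x-f_xg_\lambda+O(\hbar^2).
\]
Since $\p_\lambda=-\mu^2\p_\mu$ is holomorphic on $\CP^1$, they are defined on all of $F$. Let $\M$ denote the sheaf of algebras $(\cO_F[[\hbar]],\star)$. Powers and inverses of its sections are taken with respect to $\star$. We write $f=O(\mu^m)$, $m\in\Z$, if $f\in\mu^m\M$ near $F_\infty$. Then
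\begin{equation}\label{order}
f=O(\mu^m),\ g=O(\mu^n)\quad\Longrightarrow\quad f\star g-fg=O(\mu^{m+n+1}),\quad \{f,g\}_\star=O(\mu^{m+n+1}).
\end{equation}

Given $u,w\in\cO(W)[[\hbar]]$, put $\p_2=\p_y$, $\p_3=\p_t$ and
\begin{equation}\label{lax}
H_2=\frac{\lambda^2}{2}+u,\qquad H_3=\frac{\lambda^3}{3}+u\lambda+w,\qquad \nabla_k=\p_k-\{H_k,\cdot\}_\star .
\end{equation}
The $\nabla_k$ are derivations of $\star$, and
\begin{equation}\label{curv}
[\nabla_2,\nabla_3]=\{\mathcal R,\cdot\}_\star,\qquad
\mathcal R=(w_x-u_y)\lambda+u_t-uu_x-\frac{\hbar^2}{12}u_{xxx}-w_y .
\end{equation}
If $\mathcal R$ is independent of $x$ and $\lambda$ then $u$ satisfies (\ref{KP}). Conversely, for a solution $u$ one can choose $w$ so that $\mathcal R=0$. The condition $w_x=u_y$ fixes $w$ up to a function of $(y,t)$, so the commuting operators $\nabla_k$ depend only on $u$.

\section{Moyal minitwistor spaces}

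A \emph{quantisation} of a complex manifold is a sheaf $\A$ of $\C[[\hbar]]$-algebras with $\A/\hbar\A=\cO$, locally isomorphic to $\cO[[\hbar]]$ with a product $fg+\sum_{n\ge1}\hbar^nB_n(f,g)$, where the $B_n$ are bidifferential operators (see \cite{KS}). Homomorphisms are understood to be $\C[[\hbar]]$-linear, and given at each order in $\hbar$ by differential operators. We write $f_0$ for the reduction of $f$ modulo $\hbar$, and $\{f,g\}_\star=\hbar^{-1}[f,g]$. This bracket reduces to a Poisson bracket $\{f_0,g_0\}$.

A \emph{Moyal minitwistor space} is the germ along $L$ of the following data:
\begin{itemize}
\item A complex surface $Z$, a smooth rational curve $L\subset Z$ with normal bundle $\cO(2)$, and a quantisation $\A$ of $Z$.
\item A two-sided ideal $\J\subset\A$, locally of the form $a\A=\A a$, whose reduction is the ideal of a smooth curve $D$ meeting $L$ transversally at a single point $o$.
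\end{itemize}
We require that \emph{the brackets $\{f,g\}_\star$ generate the ideal $\J^4$}. Modulo $\hbar$ this says that the Poisson bivector has divisor $4D$. It is therefore $l^4$ for a section $l$ of $\kappa^{-1/4}=\cO(D)$, and $(Z,l)$ is a dKP minitwistor space in the sense of \cite{DMT}.

\begin{lemma}\label{darboux}
Near a point of $D$, let $a$ generate $\J$ and put $r(a)=-a^4$. Near a point off $D$, let $a$ be any section with $\dd a_0\neq0$ and put $r(a)=1$. In both cases there is a section $b$ with $\{a,b\}_\star=r(a)$, and $(a_0,b_0)$ are local coordinates.
\end{lemma}
{\bf Proof.} In coordinates $(a_0,z)$ on a bidisc we have $\{a_0,\cdot\}=r(a_0)\,\nu\,\p_z$ with $\nu$ nowhere zero. Suppose that $\{a,b\}_\star-r(a)=\hbar^nc$, as is the case for $b=0$, $n=0$. The left hand side is in $\J^4$, and $\A/\J^4$ has no $\hbar$-torsion, so $c\in\J^4$. Hence $r(a_0)$ divides $c_0$, and we can solve $\{a_0,b'_0\}=-c_0$ by integrating in $z$. Replacing $b$ by $b+\hbar^nb'$ raises $n$. Finally $\p_zb_0=1/\nu\ne0$. \qed

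A \emph{frame} is a pair $(Q,P)$ of sections of $\A$, defined near $o$ on the complement of $D$, such that
\[
\hat Q:=Q^{-1}\ \text{extends to a generator of }\J,\qquad \hat P:=P\hat Q^2\ \text{extends to a section of }\A,\qquad\{Q,P\}_\star=1,
\]
and $P_0|_L$ vanishes at $o$. The commutation relation is equivalent to $\{\hat Q,\hat P\}_\star=-\hat Q^4$. Frames exist by Lemma \ref{darboux}, since the last condition is met after subtracting a quadratic polynomial in $Q$ from $P$. Two frames are \emph{equivalent} if
\[
Q'-Q\in\J^2,\qquad P'-P\in\J .
\]
A \emph{framed} Moyal minitwistor space is one equipped with an equivalence class of frames. This is the quantum form of the Darboux coordinates on a formal neighbourhood of $D$ which are used in \cite[\S5]{DMT} to fix the coordinate freedom of dKP.

\begin{theo}\label{main1}
There is a canonical bijection between
\begin{itemize}
\item germs at the origin of formal solutions $u$ of the KP equation {\em(\ref{KP})}, and
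\item isomorphism classes of framed Moyal minitwistor spaces.
\end{itemize}
The underlying surface $Z$ is the minitwistor space of the dKP solution $u_0$.
\end{theo}

We shall use the following substitution principle, which is proved in the Appendix.

\begin{lemma}\label{subst}
Let $\A$ and $\B$ be quantisations of a surface $Z$ and a manifold $N$, and let $\varphi:N\to Z$ be holomorphic. Suppose that $a_1,a_2\in\A$ reduce to coordinates and satisfy $\{a_1,a_2\}_\star=r(a_1)$ for a polynomial $r$. Suppose that $b_1,b_2\in\B$ reduce to the pull-backs of these coordinates and satisfy the same relation. Then locally there is a homomorphism $\varphi^{-1}\A\to\B$ which reduces to $\varphi^*$ and sends $a_i$ to $b_i$.
\end{lemma}

\noindent{\bf Example:} The flat space is $T\CP^1$, with base and fibre coordinates satisfying $[\lambda,\omega]=\hbar$, and with $Q=\lambda$, $P=\omega$. It corresponds to $u=0$. Lemmas \ref{darboux} and \ref{subst} show that every Moyal minitwistor space is locally isomorphic to this one.

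\section{KP solutions from Moyal minitwistor spaces}

Throughout this section $(Z,L,\A,\J)$ is a Moyal minitwistor space with a frame $(Q,P)$.

\subsection{The classical incidence relation}

We first recall the construction of space-time coordinates \cite{H82,DMT}. By Kodaira's theorem \cite{K62}, $L$ lies in a three-parameter family of rational curves. Each nearby curve meets $D$ once, transversally, and on it
\[
\hat P_0=t+y\hat Q_0+x\hat Q_0^2+O(\hat Q_0^3).
\]
A section of $\cO(2)$ is determined by its two-jet at $o$, so $(x,y,t)$ are coordinates on the family, and $L$ is the origin. Each curve has a unique affine coordinate $\lambda$ with $Q_0=\lambda+O(1/\lambda)$. For a small polydisc $W$, which we now fix, this gives a submersion $\pi:F\to Z$ with $\pi^{-1}(D)=F_\infty$. Omitting $\pi^*$ from the notation, we have
\begin{equation}\label{cl}
Q_0=\lambda+O(\mu),\qquad X_0:=P_0-yQ_0-tQ_0^2=x+O(\mu).
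\end{equation}

The symplectic form of $Z\setminus D$ pulls back to $g\,\dd x\wedge\dd\lambda$ on each slice, with $g$ entire in $\lambda$. Near $F_\infty$ this form is $\dd P_0\wedge\dd Q_0=\dd X_0\wedge\dd Q_0$, so $g=1+O(\mu)$. By Liouville's theorem $g=1$. Thus, away from $F_\infty$, the map $\pi$ is a local symplectomorphism on each slice. In particular every derivation $\pi^{-1}\cO_Z\to\cO_F$ there has the form $V\circ\pi^*$ for a unique vector field $V=\alpha\p_x+\beta\p_\lambda$.

Near $F_\infty$ the functions $(X_0,1/Q_0,y,t)$ are coordinates, and $x$ and $\lambda-Q_0$ are holomorphic. Therefore, for such a $V$,
\begin{equation}\label{small}
V(Q_0)=O(\mu),\quad V(X_0)=O(\mu)\qquad\Longrightarrow\qquad \alpha=O(\mu),\quad\beta=O(\mu).
\end{equation}

\subsection{The quantised incidence relation}

An \emph{incidence map} on an open subset of $F$ is a homomorphism $\Phi:\pi^{-1}\A\to\M$ which reduces to $\pi^*$, and for which $\Qt=\Phi(Q)$ and $\Pt=\Phi(P)$ satisfy
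\begin{equation}\label{norm}
\Qt=\lambda+O(\mu),\qquad \Xt:=\Pt-y\Qt-t\Qt^2=x+O(\mu)
\end{equation}
near those points of the subset which lie on $F_\infty$. Note that $\Phi(\hat Q)=\Qt^{-1}=O(\mu)$, so $\Phi(\J^m)\subset\mu^m\M$.

\begin{prop}\label{incidence}
There is exactly one incidence map on $F$.
\end{prop}
{\bf Proof.} \emph{Local existence.} Near a point of $F_\infty$ take $\Qt=Q_0$, and look for $\Xt=X_0+\hbar\,O(\mu)$ with $\{\Qt,\Xt\}_\star=1$. For any $\Xt$ of this form, (\ref{order}) gives
\[
\{\Qt,\Xt\}_\star-1=\Xt_x-1+\{Q_0-\lambda,\Xt\}_\star=O(\mu).
\]
In the coordinates $(X_0,1/Q_0,y,t)$ the operator $\{Q_0,\cdot\}$ is $\p/\p X_0$. The error can therefore be removed order by order in $\hbar$, by integrations in $X_0$ which preserve $O(\mu)$. Put $\Pt=\Xt+y\Qt+t\Qt^2$. Then $\Qt^{-1}$ and $\Pt\star\Qt^{-2}$ are sections of $\M$ which lift $\hat Q_0$ and $\hat P_0$ and obey the same relation as $\hat Q$ and $\hat P$. Lemma \ref{subst} provides $\Phi$. Away from $F_\infty$ the same argument applies to a pair $(a,b)$ from Lemma \ref{darboux}, with no growth condition to check.

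\emph{Local freedom.} Let $\X$ be the sheaf on $F$ of vector fields $\alpha\p_x+\beta\p_\lambda$, where $\alpha$ and $\beta$ are holomorphic, vanish on $F_\infty$, and satisfy $\alpha_x+\beta_\lambda=0$. Suppose that two local incidence maps agree modulo $\hbar^n$, $n\geq1$. The coefficient of $\hbar^n$ in their difference is a derivation $V\circ\pi^*$. Both maps preserve $\{\ ,\ \}_\star$, so $V$ preserves the Poisson bracket, that is, $\alpha_x+\beta_\lambda=0$. The functions $V(Q_0)$ and $V(X_0)$ are the coefficients of $\hbar^n$ in the differences of the two values of $\Qt$ and of $\Xt$. They are $O(\mu)$ by (\ref{norm}), so (\ref{small}) gives $V\in\X$.

Conversely, let $V\in\X$, and write locally $\alpha=\sigma_\lambda$, $\beta=-\sigma_x$. The Hamiltonian $\sigma$ may have a logarithm along $F_\infty$, but $\tilde V=\{\sigma,\cdot\}_\star$ involves only $\alpha$, $\beta$ and their derivatives. It is therefore a derivation of $\M$. It annihilates $y$ and $t$, maps $\M$ into $\mu\M$, and satisfies $\tilde V\lambda=\beta=O(\mu)$. So if $\Phi$ is an incidence map then so is $\exp(\hbar^n\tilde V)\circ\Phi$, and the two differ by $\hbar^nV\circ\pi^*$ modulo $\hbar^{n+1}$.

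\emph{Globalisation.} The map $(\alpha,\beta)\mapsto\alpha_x+\beta_\lambda$ gives a sequence of sheaves
\[
0\longrightarrow\X\longrightarrow\cO(-1)\oplus\cO(-1)\longrightarrow\cO(-1)\longrightarrow0,
\]
which is exact because one can integrate in $x$. All cohomology groups of $\cO(-1)$ on $W\times\CP^1$ vanish. Hence $H^0(F,\X)=H^1(F,\X)=0$.

Call a map $\pi^{-1}\A\to\M/\hbar^n\M$ admissible if it is locally the reduction of an incidence map. For $n=1$ the only admissible map is $\pi^*$. We have shown that the admissible lifts to level $n+1$ of a global admissible map at level $n$ form a torsor under $\X$. This torsor has exactly one global section. The limit as $n\to\infty$ is the required map. \qed

\subsection{The Lax equations}

Define $u\in\cO(W)[[\hbar]]$ by
\begin{equation}\label{udef}
\Qt=\lambda+u\mu+O(\mu^2).
\end{equation}
The polynomial parts in $\lambda$ of $\Qt^2/2$ and $\Qt^3/3$ then have the form $H_2$ and $H_3$ of (\ref{lax}), for some $w$.

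\begin{prop}\label{laxprop}
We have $\nabla_2\circ\Phi=\nabla_3\circ\Phi=0$, and $u$ satisfies {\em(\ref{KP})}. It depends only on the equivalence class of the frame.
\end{prop}
{\bf Proof.} Put $R_k=\Qt^k/k-H_k=O(\mu)$, so that $\nabla_k=\p_k-\{\Qt^k/k,\cdot\}_\star+\{R_k,\cdot\}_\star$. From $\{\Qt,\Xt\}_\star=1$, (\ref{order}) and (\ref{norm}) we obtain
\begin{equation}\label{calc}
\begin{aligned}
\nabla_k\Qt&=\p_k\Qt+\{R_k,\Qt\}_\star,\\
\nabla_k\Pt-y\nabla_k\Qt-t\nabla_k(\Qt^2)&=\nabla_k\Xt+\Qt^{k-1}=\p_k\Xt+\{R_k,\Xt\}_\star ,
\end{aligned}
\end{equation}
and both right hand sides are $O(\mu)$. Suppose that $\nabla_k\circ\Phi\ne0$ on $F\setminus F_\infty$. Its lowest non-zero coefficient in $\hbar$ is a derivation $V\circ\pi^*$, and (\ref{calc}) shows that $V(Q_0)$ and $V(X_0)$ are $O(\mu)$. By (\ref{small}) the components of $V$ are entire functions of $\lambda$ which vanish at infinity. So $V=0$, a contradiction.

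By (\ref{curv}), $\mathcal R$ commutes with the image of $\Phi$. This image contains lifts of local coordinates on the slices, so by induction on the order in $\hbar$ the function $\mathcal R$ is independent of $x$ and $\lambda$. Thus (\ref{KP}) holds.

Passing to an equivalent frame changes $\Qt$ by $O(\mu^2)$, and $\Pt$ and $\Xt$ by $O(\mu)$. The coordinates $(x,y,t,\lambda)$, the map $\Phi$ and the function $u$ are therefore unchanged. \qed

\section{Moyal minitwistor spaces from KP solutions}

Now let $u$ be a formal solution, choose $w$ with $\mathcal R=0$, and let $\cS\subset\M$ be the sheaf of subalgebras defined by $\nabla_2f=\nabla_3f=0$. Near $F_\infty$ we divide $\nabla_2$ and $\nabla_3-\lambda\nabla_2$ by $\lambda$, and write these equations as
\begin{equation}\label{reg}
f_x=\mu\big(f_y-\{u,f\}_\star\big),\qquad f_y=\mu\big(f_t-Nf\big).
\end{equation}
Here $N=\frac{\hbar^2}{12}\p_x^3+\{u\lambda+w,\cdot\}_\star-\lambda\{u,\cdot\}_\star$. The explicit factors of $\lambda$ cancel, and
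\[
\{u,\cdot\}_\star=-u_x\p_\lambda+\cdots,\qquad N=u\p_x-u_y\p_\lambda+\cdots ,
\]
where the dots stand for $O(\hbar^2)$ terms of order at least three in $\p_x,\p_\lambda$, with coefficients independent of $\lambda$. So (\ref{reg}) is regular along $F_\infty$.

Modulo $\hbar$ these equations define the dKP Lax distribution of $u_0$. It is integrable of rank two, and on $F_\infty$ it is spanned by $\p_x$ and $\p_y$. Its local leaf space $Z$ is the minitwistor space of $u_0$, and the image $L$ of $\{0\}\times\CP^1$ has normal bundle $\cO(2)$ \cite[\S4.2]{DMT}. We restrict to a neighbourhood of $\{0\}\times\CP^1$ on which the projection $\pi$ to $Z$ has contractible fibres. The hypersurface $F_\infty$ is a union of leaves, and projects to a curve $D$ meeting $L$ once, transversally.

\begin{prop}\label{converse}
There is a Moyal minitwistor space $(Z,L,\A,\J)$ with $\pi^{-1}\A=\cS$ and $\pi^{-1}\J^m=\cS\cap\mu^m\M$ near $F_\infty$. It has a frame for which the inclusion $\cS\subset\M$ is the incidence map and {\em(\ref{udef})} holds.
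\end{prop}
{\bf Proof.} \emph{The algebra.} Work in a foliation chart with transversal $\Sigma$. Suppose that $f$ satisfies the equations modulo $\hbar^n$, and write $\nabla_kf=\hbar^nr_k+O(\hbar^{n+1})$. Let $\ell_k$ be the commuting vector fields obtained from $\nabla_k$ at $\hbar=0$. Then $[\nabla_2,\nabla_3]=0$ gives $\ell_2r_3=\ell_3r_2$. The one-form along the leaves which takes the values $r_k$ on $\ell_k$ is therefore closed, and by (\ref{reg}) it is holomorphic across $F_\infty$. Integrating it along the leaves from $\Sigma$ corrects $f$ at order $\hbar^n$.

It follows that restriction to $\Sigma$ identifies $\cS$ with $\cO_\Sigma[[\hbar]]$. At each order $f$ is obtained from $f|_\Sigma$ by a differential operator, so the induced product is bidifferential. As $\cS$ is locally constant along the leaves, it descends to a quantisation $\A$ of $Z$. Its Poisson bracket is non-degenerate off $D$, since the slices are transversals there.

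\emph{The ideal.} Near $F_\infty$ take $\Sigma=\{x=y=0\}$. By substitution, $g=\mu-u\mu^3$ satisfies (\ref{reg}) up to $O(\mu^4)$. Let $\hat Q\in\cS$ agree with $g$ on $\Sigma$. If $\hat Q-g=O(\mu^m)$ with $m\le3$, then by (\ref{reg}) its coefficient of $\mu^m$ is independent of $x$ and $y$, and so vanishes. Hence $\hat Q=g+O(\mu^4)$, and
\begin{equation}\label{Qexp}
Q:=\hat Q^{-1}=\lambda+u\mu+O(\mu^2).
\end{equation}
If $f\in\cS\cap\mu^m\M$ then $Q^m\star f$ and $f\star Q^m$ are in $\cS$. So $\J=\hat Q\A=\A\hat Q$ is an ideal with the stated powers. We put $\J=\A$ off $D$.

For $f\in\cS$, equations (\ref{reg}) give $f_y=O(\mu)$ and then $f_x=O(\mu^2)$. Also $f_\lambda=O(\mu^2)$. Every term of a Moyal bracket differentiates both arguments, so the bracket of two sections of $\cS$ is $O(\mu^4)$. If $f|_\Sigma=t$ then (\ref{reg}) gives successively $f=t+O(\mu)$, $f_y=\mu+O(\mu^2)$ and $f_x=\mu^2+O(\mu^3)$. Therefore $\{\hat Q,f\}_\star=-\mu^4+O(\mu^5)$, and the brackets generate $\J^4$.

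\emph{The frame.} Lemma \ref{darboux} gives $P=O(\mu^{-2})$ with $\nabla_kP=0$ and $\{Q,P\}_\star=1$. Put $X=P-yQ-tQ^2$ and $R_k=Q^k/k-H_k$. By (\ref{Qexp}), $R_2=O(\mu)$ and $R_3=b+O(\mu)$, with $b$ independent of $\lambda$. The identities (\ref{calc}) hold for $Q,P,X$, and now their left hand sides vanish. The term of order $\mu^0$ in the first one gives $b_x=0$, so $b$ is central. The second identity and $\{Q,X\}_\star=1$ give
\[
X_x-1=-\{Q-\lambda,X\}_\star,\qquad X_y=-\{R_2,X\}_\star,\qquad X_t=-\{R_3-b,X\}_\star .
\]
Thus if $X=O(\mu^{-m})$, the three space-time derivatives of $X-x$ are $O(\mu^{2-m})$, and the coefficient of $\lambda^m$ in $X-x$ is a constant in $\C[[\hbar]]$. Apply this for $m=2,1,0$, each time subtracting a constant multiple of $Q^m$ from $P$. We arrive at $X=x+O(\mu)$.

Modulo $\hbar$ we now have (\ref{cl}). So $(Q,P)$ is a frame, and $(x,y,t,\lambda)$ are the coordinates which it determines. The inclusion satisfies (\ref{norm}), and (\ref{udef}) is (\ref{Qexp}). \qed

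\noindent{\bf Proof of Theorem \ref{main1}.} Proposition \ref{laxprop} assigns a solution to each isomorphism class, and by Proposition \ref{converse} every solution occurs. Suppose that a framed space gives the solution $u$. Its incidence map takes values in $\cS$. In particular the fibres of $\pi$ are tangent to the Lax distribution of $u_0$, so the germ of $Z$ is the leaf space. The map $\Phi:\pi^{-1}\A\to\cS$ is then an isomorphism modulo $\hbar$, and hence an isomorphism. It carries $\J$ to $\cS\cap\mu\M$. The image $(\Qt,\Pt)$ of the given frame and the frame $(Q,P)$ of Proposition \ref{converse} both satisfy (\ref{norm}) and (\ref{udef}). Therefore $\Qt-Q=O(\mu^2)$ and $\Pt-P=O(\mu)$, which says that they are equivalent. So $u$ determines the framed space. \qed

\noindent{\bf Remark:} At order $\hbar^n$, equation (\ref{KP}) is an inhomogeneous form of $V_{yy}-V_{xt}+(u_0V)_{xx}=0$ for $V=u_n$. This is the monopole equation of the Einstein--Weyl space of $u_0$ \cite{DMT}. By the linear Cauchy--Kovalevskaya theorem it can be solved at all orders on one conical neighbourhood of the origin. So every dKP minitwistor space admits Moyal deformations, and the freedom at each order is a monopole.

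\section{Twistor theory at $\hbar=1$}

\subsection{Homogeneous deformations}

Theorem \ref{main1} also contains the KP equation with $\hbar=1$. For $s\in\C^*$, \emph{rescale} a framed space by keeping $\A$ and $\J$, taking $s\hbar$ as the deformation parameter, and taking $(sQ,P)$ as the frame. Call the space \emph{homogeneous} if it is isomorphic to all its rescalings.

\begin{col}\label{homog}
Solutions $U(x,y,t)$ of {\em(\ref{KP})} with $\hbar=1$, which are power series in $(y,t)$ with coefficients holomorphic on a common disc about $x=0$, are in bijection with isomorphism classes of homogeneous framed Moyal minitwistor spaces. The underlying surface is a neighbourhood of the zero section in $T\CP^1$. In particular a germ of a holomorphic solution is determined by its Moyal minitwistor space.
\end{col}
{\bf Proof.} By (\ref{norm}), rescaling replaces $(x,y,t,\lambda)$ by $(x,y/s,t/s^2,s\lambda)$, and by (\ref{udef}) it replaces $u$ by $s^2u$. So the space is homogeneous if and only if each $u_n$ is homogeneous of degree $n-2$ in $(y,t)$, with weights $(1,2)$. This means that $u=\hbar^2U(x,\hbar y,\hbar^2t)$, and then $u_0=0$. Such a $u$ satisfies (\ref{KP}) if and only if $U$ satisfies it with $\hbar=1$. \qed

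It remains to find twistor data for precisely those $U$ which converge. From now on $\hbar=1$.

\subsection{Deforming the $\bar\partial$-operator}

Represent the Moyal algebra by operators in $x$. The flat twistor coordinates become $\lambda=\p_x$ and $\omega=x+y\p_x+t\p_x^2$. On the functions $e^{\xi(k)}$, where $\xi(k)=kx+k^2y/2+k^3t/3$, they act as $k$ and $\p_k$. The twistor function $e^{a\omega}r(\lambda)$ therefore sends $e^{\xi(k)}$ to $r(k)e^{\xi(k+a)}$. Multiplication by such a function is an exact shift of the spectral parameter, and needs no expansion in $\hbar$.

Given pairs $(p_j,q_j)\in\C^2$ and coefficients $\gamma_j$, consider the $(0,1)$-current
\[
A=\sum_j\gamma_j\,e^{(p_j-q_j)\omega}\;\bar\partial\,\frac1{\lambda-q_j}
\]
on flat minitwistor space. We seek an operator $S$, normalised to $1$ at $\lambda=\infty$, which trivialises the deformed $\bar\partial$-operator: $\bar\partial S+S\star A=0$. If $Se^{\xi(k)}=\chi(k)e^{\xi(k)}$, the integral form of this equation is
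\begin{equation}\label{dbar}
\chi(k)=1-\sum_j\frac{\gamma_je^{\theta_j}\chi(p_j)}{k-q_j},\qquad \theta_j=\xi(p_j)-\xi(q_j).
\end{equation}
We take (\ref{dbar}) as the definition of the problem. We require the residues to be absolutely summable, and put
\[
v=\sum_j\gamma_je^{\theta_j}\chi(p_j),\qquad u=v_x .
\]

For $(p,q)\in\C^2$ write $\xi(p)-\xi(q)=ax+by+ct$, so that
\begin{equation}\label{disp}
a=p-q,\qquad b=\frac{p^2-q^2}2,\qquad c=\frac{p^3-q^3}3,\qquad a^4-12ac+12b^2=0 .
\end{equation}
Conversely, each solution of the last equation with $a\ne0$ comes from $p=b/a+a/2$, $q=b/a-a/2$. Put
\[
\zeta=(b,c),\qquad h=\max(|b|,|c|),\qquad \rho=(1+h)^{1/2},\qquad \varpi_s(\zeta)=e^h\rho^s .
\]
Let $0<\delta<1$. For $n\geq1$ let $\Lambda_n$ be the finite set of pairs with
\[
p\in\delta4^{-n}\big(\Z[i]+\tfrac13\big),\qquad q\in\delta4^{-n}\Z[i],\qquad 4^{n-1}\le h\le4^{n+1},\qquad \frac h2\le|p|^2,\,|q|^2\le2h .
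\]
Enumerate $\bigcup_n\Lambda_n$ as $(p_j,q_j)$, $j=1,2,\dots$. Then $q_j\to\infty$ and $|a_j|\le3\rho_j$. Our twistor data are the elements of the Banach space of sequences $\gamma$ with
\[
\|\gamma\|=\sum_j|\gamma_j|\,\varpi_4(\zeta_j)<\infty .
\]

\begin{theo}\label{main2}
There are absolute constants $\delta,\eta>0$ with the following properties.
\begin{itemize}
\item[{\em(i)}] If $\|\gamma\|<\eta$ then {\em(\ref{dbar})} has a unique solution at each point of $\cU=\{|x|<1,\ |y|+|t|<1/2\}$, and
\begin{equation}\label{tau}
u=\p_x^2\log\det\Big(\delta_{ij}+\frac{\gamma_ie^{\theta_i}}{p_i-q_j}\Big)_{i,j\ge1}
\end{equation}
is a holomorphic solution of the KP equation on $\cU$.
\item[{\em(ii)}] Let $U$ be any holomorphic solution of the KP equation near the origin. For every sufficiently small $\varepsilon>0$ the rescaled solution $\varepsilon^2U(\varepsilon x,\varepsilon^2y,\varepsilon^3t)$ is given on $\cU$ by {\em(\ref{tau})}, for some $\gamma$ with $\|\gamma\|<\eta$.
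\end{itemize}
\end{theo}

We first control the denominators.

\begin{lemma}\label{sep}
For all $i,j$ we have $|p_i-q_j|^{-1}\le K\min(\rho_i,\rho_j)^2$, where $K=192/\delta$.
\end{lemma}
{\bf Proof.} Let $h_+$ and $h_-$ be the larger and the smaller of $h_i,h_j$. If $h_+>16h_-$ then $|p_i|$ and $|q_j|$ differ by at least $(h_+/2)^{1/2}-(h_+/8)^{1/2}>1$. Otherwise let the two pairs lie in $\Lambda_n$ and $\Lambda_{n'}$, and put $m=\max(n,n')$. Since $4\equiv1$ modulo $3$, the number $4^m(p_i-q_j)/\delta$ lies in $\Z[i]+\frac13$. Hence $|p_i-q_j|\ge\delta4^{-m}/3\ge\delta/(12h_+)\ge\delta/(192h_-)$. \qed

\noindent{\bf Proof of Theorem \ref{main2}(i).} This part holds for any $\delta$. Put $M_{ij}=\gamma_ie^{\theta_i}/(p_i-q_j)$. On $\cU$ we have $|e^{\theta_i}|\le e^{3\rho_i+h_i/2}\le Ce^{h_i}$, so Lemma \ref{sep} gives
\[
\sum_i\sup_j|M_{ij}|\le CK\|\gamma\| .
\]
Choose $\eta$ with $CK\eta<1/2$. Equation (\ref{dbar}) is equivalent to $(1+M)\phi=(\gamma_ie^{\theta_i})_i$ for the sequence $\phi_i=\gamma_ie^{\theta_i}\chi(p_i)$ in $\ell^1$. The Neumann series gives the unique solution, and
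\begin{equation}\label{series}
v=\sum_{n\ge1}(-1)^{n-1}\sum_{j_1,\dots,j_n}\frac{\gamma_{j_1}\cdots\gamma_{j_n}\,e^{\theta_{j_1}+\dots+\theta_{j_n}}}{(p_{j_1}-q_{j_2})\cdots(p_{j_{n-1}}-q_{j_n})} .
\end{equation}
This series and $\log\det(1+M)=\sum_n(-1)^{n-1}n^{-1}\operatorname{tr}M^n$ converge absolutely and uniformly on $\cU$. The identity $\sum_ra_{j_r}=\sum_r(p_{j_r}-q_{j_{r+1}})$, with $r$ taken cyclically, shows that the $x$-derivative of the second series is the first. This proves (\ref{tau}).

If only $\gamma_1,\dots,\gamma_N$ are non-zero, (\ref{tau}) is the classical $N$-soliton solution of the KP equation \cite{ZS74,Sa76}. The truncations of $\gamma$ give solutions which converge to $u$ locally uniformly, so $u$ is a solution. \qed

\subsection{Completeness}

The surface $x=0$ is non-characteristic, so a solution is determined by the four functions $\p_x^mv|_{x=0}$, $1\le m\le4$. We shall show that the map from $\gamma$ to these Cauchy data is a submersion at $\gamma=0$. This needs a norm on the data in which nothing is lost in inverting the linearised map.

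Let $E_\zeta=e^{by+ct}$. For $s\ge0$ let $\B_s$ be the space of functions on $\{|y|+|t|<1\}$ of the form $\int E_\zeta\,\dd\nu(\zeta)$, where $\nu$ is a complex measure on $\C^2$ with $\int\varpi_s\,\dd|\nu|<\infty$. The norm is the infimum of the last integral over all representations. As a quotient of a weighted space of measures by a closed subspace, $\B_s$ is a Banach space. Its norm dominates the supremum norm, and $\|E_\zeta\|_{\B_s}\le\varpi_s(\zeta)$.

\begin{lemma}\label{spaces}
{\em(a)} If $\ell\in\B_s^*$ then $g(\zeta)=\ell(E_\zeta)$ is entire, and $\|\ell\|=\sup|g|/\varpi_s$.

{\em(b)} A bounded holomorphic function $f$ on $\{|y|<3,\ |t|<3\}$ belongs to $\B_s$, and $\|f\|_{\B_s}\le C_s\sup|f|$.
\end{lemma}
{\bf Proof.} Cauchy's formula on a torus around $\zeta$ represents $E_\zeta$ by a measure which depends holomorphically on $\zeta$. So $\zeta\mapsto E_\zeta$ is holomorphic with values in $\B_s$. Each representation $\int E_\zeta\,\dd\nu$ is then a Bochner integral, and (a) follows. Cauchy's formula on the torus $|b|=|c|=N$, with $N=m+n+1$, gives
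\[
\|y^mt^n\|_{\B_s}\le m!\,n!\,N^{-m-n}e^N(1+N)^{s/2}\le e^N(1+N)^{s/2}.
\]
Since $e<3$, summing the Taylor series of $f$ gives (b). \qed

Let $\mathcal C=\bigoplus_{m=1}^4\B_{4-m}$, with the sum norm, and let $\Gamma(\gamma)=(\p_x^mv|_{x=0})_{m=1}^4$.

\begin{lemma}\label{analytic}
$\Gamma$ is a holomorphic map from a ball about $\gamma=0$ to $\mathcal C$. It satisfies $\Gamma(0)=0$ and
\[
\Gamma'(0)\gamma=\Big(\sum_j\gamma_ja_j^mE_{\zeta_j}\Big)_{m=1}^4 .
\]
\end{lemma}
{\bf Proof.} Fix $j_1,\dots,j_n$ in (\ref{series}), and let $\rho_*$ be the largest of the $\rho_{j_r}$, attained at $r=r_*$. Applying $\p_x^m$ at $x=0$ turns the exponential into $(\sum a_{j_r})^mE_{\sum\zeta_{j_r}}$. We have $|\sum a_{j_r}|\le3n\rho_*$, $h(\sum\zeta_{j_r})\le\sum h_{j_r}$ and $\rho(\sum\zeta_{j_r})\le n^{1/2}\rho_*$. So the norm of this function in $\B_{4-m}$ is at most $(3n)^4\rho_*^4\prod_re^{h_{j_r}}$.

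Each denominator in (\ref{series}) joins two adjacent positions $r$ and $r+1$. Estimate it by Lemma \ref{sep}, using the position further from $r_*$. Every position other than $r_*$ is used exactly once, so the denominators contribute at most $K^{n-1}\prod_{r\ne r_*}\rho_{j_r}^2$. The term of degree $n$ in $\Gamma$ therefore has norm at most $4(3n)^4K^{n-1}\|\gamma\|^n$. \qed

The next lemma is the main step. The weight depends only on $\max(|b|,|c|)$, so the maximum principle lets us use only frequencies with $|b|=|c|$. These stay away from the branch locus of the quartic in (\ref{disp}), and from $a=0$.

\begin{lemma}\label{onto}
If $\delta$ is small enough then $\Gamma'(0)$ is surjective.
\end{lemma}
{\bf Proof.} It is enough to show that the adjoint is bounded below. Let $\ell\in\mathcal C^*$ have norm one. By Lemma \ref{spaces}(a) it gives entire functions $g_1,\dots,g_4$ with $\max_m\sup|g_m|/\varpi_{4-m}=1$. Put
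\[
G(p,q)=\sum_{m=1}^4a^mg_m(b,c).
\]
The norm of $\ell\circ\Gamma'(0)$ is $\sup_j|G(p_j,q_j)|/\varpi_4(\zeta_j)$, and we must bound this from below. The constants $R$, $C$, $\kappa_1$, $\kappa_2$ which follow are positive and independent of $\ell$ and $\delta$.

Suppose first that $|b|=|c|=r$, and write $b=r\beta$, $c=r\beta'$, $a=r^{1/2}\alpha$. The quartic in (\ref{disp}) becomes
\[
\alpha^4+12\beta^2=12r^{-1/2}\beta'\alpha,\qquad|\beta|=|\beta'|=1 .
\]
As $r\to\infty$ its roots $\alpha_1,\dots,\alpha_4$ tend, uniformly in $\beta$ and $\beta'$, to the fourth roots of $-12\beta^2$. These are non-zero and distinct. In the limit $\beta/\alpha=\pm i\alpha/\sqrt{12}$, so that $|p|^2/r$ and $|q|^2/r$ tend to $\sqrt{12}\,(\frac1{12}+\frac14)=2/\sqrt3$. We can therefore fix $R\geq16$ such that, for all $r\ge R$, the matrix $(\alpha_i^m)_{i,m=1}^4$ has a uniformly bounded inverse, and for each of the four roots
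\begin{equation}\label{size}
r\le|p|^2,\,|q|^2\le3r/2 .
\end{equation}

Choose $m$ and $\zeta$ with $|g_m(\zeta)|\ge\frac12\varpi_{4-m}(\zeta)$, and put $r=\max(h(\zeta),R)$. By the maximum principle in the bidisc of radius $r$, there is a point $\zeta_*$ with $|b|=|c|=r$ and $|g_m(\zeta_*)|\ge|g_m(\zeta)|$. The weights at $\zeta$ and $\zeta_*$ are equal if $h(\zeta)\ge R$, and are comparable otherwise. Hence $|g_m(\zeta_*)|\ge\kappa_1\varpi_{4-m}(\zeta_*)$. The values of $G$ at the four points over $\zeta_*$ are obtained by applying the matrix $(\alpha_i^m)$ to the vector $(r^{m/2}g_m(\zeta_*))_m$. So at one of these points $(p,q)$,
\[
|G(p,q)|\ge\kappa_2\,\varpi_4(\zeta_*).
\]

Choose $n$ with $4^n/2\le r<2\cdot4^n$. Take $p'\in\delta4^{-n}(\Z[i]+\frac13)$ and $q'\in\delta4^{-n}\Z[i]$ within $2\delta/r$ of $p$ and $q$. By (\ref{disp}) and (\ref{size}) we have $|a'-a|\le C\delta$ and $|\zeta'-\zeta_*|\le C\delta$. For small $\delta$ it follows from (\ref{size}) that $(p',q')\in\Lambda_n$. The weights change by a bounded factor over unit distances, so Cauchy's estimates give $|g_k(\zeta')-g_k(\zeta_*)|\le C\delta\,\varpi_{4-k}(\zeta_*)$ for each $k$. Since $|a|,|a'|\le C\rho(\zeta_*)$, we obtain
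\[
|G(p',q')-G(p,q)|\le C\delta\,\varpi_4(\zeta_*).
\]
If $C\delta\le\kappa_2/2$, then $|G(p',q')|/\varpi_4(\zeta')$ is bounded below by an absolute constant. \qed

\noindent{\bf Proof of Theorem \ref{main2}(ii).} Fix $\delta$ as in Lemma \ref{onto}. Graves' theorem \cite{G50} states that a $C^1$ map of Banach spaces whose derivative at a point is surjective takes neighbourhoods of that point to neighbourhoods of its image. By Lemmas \ref{analytic} and \ref{onto}, and after decreasing $\eta$, the set $\Gamma(\{\|\gamma\|<\eta\})$ contains a neighbourhood of $0$ in $\mathcal C$.

The function $U_\varepsilon=\varepsilon^2U(\varepsilon x,\varepsilon^2y,\varepsilon^3t)$ solves the KP equation. As $\varepsilon\to0$ its Cauchy data $\p_x^{m-1}U_\varepsilon|_{x=0}$, $1\le m\le4$, tend to zero uniformly on $\{|y|<3,\ |t|<3\}$. By Lemma \ref{spaces}(b) they tend to zero in $\mathcal C$. For small $\varepsilon$ they are therefore equal to $\Gamma(\gamma)$ for some $\gamma$ with $\|\gamma\|<\eta$.

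The solutions $u$ and $U_\varepsilon$ now have the same first four Taylor coefficients in $x$. The KP equation expresses $u_{xxxx}$ through derivatives of lower order in $x$, so all their Taylor coefficients agree. For small $\varepsilon$ both are holomorphic on $\cU$, and so they coincide there. \qed

Undoing the scaling replaces $(p_j,q_j,\gamma_j)$ by $(p_j,q_j,\gamma_j)/\varepsilon$. Truncating the determinant then gives

\begin{col}
Every holomorphic solution of the KP equation is, in a neighbourhood of each point of its domain, an infinite-soliton solution, and a uniform limit of $N$-soliton solutions.
\end{col}

\noindent{\bf Remarks:}
\begin{itemize}
\item Together with Corollary \ref{homog}, Theorem \ref{main2} identifies the homogeneous Moyal minitwistor spaces whose solutions converge. Up to the scaling by $\varepsilon$, they are those of the solutions generated by the currents $A$. The framed space is determined by the solution, but we make no such claim for the current.
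\item The solitons have complex spectral parameters, and may be singular outside $\cU$. If $U$ is real for real $(x,y,t)$, the approximating solitons can be taken real. Indeed each $\Lambda_n$ is invariant under conjugation, $\Gamma$ commutes with conjugation, and by averaging $\Gamma'(0)$ is surjective between the real subspaces.
\item Theorem \ref{main2} is a nonlinear form of Ehrenpreis' representation of solutions of constant coefficient equations by exponentials \cite{E70}. The use of duality and of a discrete set of frequencies in Lemma \ref{onto} comes from the theory of sufficient sets \cite{E70,T72}.
\item For soliton equations in $1+1$ dimensions, local holomorphic solutions were described by Domrin \cite{D10} in terms of Gevrey scattering data. For KdV, limits of solitons which include the finite-gap solutions are studied in \cite{N19}.
\end{itemize}

\section{Outlook: other anticanonical divisors}

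The anticanonical divisor of a Poisson minitwistor space meets $L$ in four points, and we have treated the case in which all four coincide. We expect the multiplicities $(2,2)$ and $(1,1,1,1)$ to lead in the same way to the two-dimensional Toda and Hirota--Miwa equations, but have not proved this.

Two questions about KP itself also remain. One is to describe the currents which give the same solution as the orbits of a gauge group, presumably a convergent version of the one in \cite{BHRS}. The other is to make Theorem \ref{main2} uniform in $\hbar$, so that the curved surface of a given dKP solution appears as a limit of currents on the flat one.

\section{Appendix}

Here we prove Lemma \ref{subst}. Work locally, with both algebras written in terms of bidifferential products, and let $\beta=(\beta_1,\beta_2)$ be the reduction of $(b_1,b_2)$. For a polynomial $g=\sum g_{ij}z_1^iz_2^j$ put $T_bg=\sum g_{ij}b_1^ib_2^j$, with the factors in this order. For any constant $z\in\C^2$,
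\[
T_bg=\sum_{i,j}\frac{\p_1^i\p_2^jg(z)}{i!\,j!}\,(b_1-z_1)^i(b_2-z_2)^j .
\]
Evaluate this at a point $n\in N$, taking $z=\beta(n)$. In the coefficient of $\hbar^m$ in $(b_1-z_1)^i(b_2-z_2)^j$, at most $m$ factors are replaced by terms of higher order in $\hbar$, and the total number of derivatives is bounded in terms of $m$ alone. If $i+j$ is large, every term therefore contains an undifferentiated factor $\beta_k-z_k$, and vanishes at $n$. So each coefficient of $T_b$ is a holomorphic differential operator along $\beta$. Consequently $T_b$ extends to power series in $\hbar$ with holomorphic coefficients.

The same applies to $T_a$. It is the identity modulo $\hbar$, and so has an inverse of the same kind. Put $\Phi=T_bT_a^{-1}$. This reduces to $\varphi^*$ and sends $a_i$ to $b_i$. A product of ordered monomials is put back in order using only the commutation relation, which is the same on both sides. Hence
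\[
\Phi(T_ag\cdot T_ag')-T_bg\cdot T_bg'
\]
vanishes for all polynomials $g,g'$. At each order in $\hbar$ this expression is a bidifferential operator in $g$ and $g'$, so it vanishes identically. \qed

\end{document}
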